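\documentclass[onecolumn]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{\Large \bf A Short Proof that Non-regular Graphs with Maximum Degree 4 are Acyclically Edge 6-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\maketitle

\begin{abstract}
The \emph{acyclic chromatic index} $a'(G)$ is the least number of colors in a proper edge coloring of $G$ in which every cycle receives at least three colors. Basavaraju and Chandran proved that $a'(G)\le 6$ for every connected graph with $n$ vertices, at most $2n-1$ edges and maximum degree at most $4$. We give a short, self-contained proof. We delete a vertex of degree at most $3$, rather than an edge, and color all of its edges at once. Every acyclic $6$-coloring of the remaining edges turns out to extend, after at most one exchange of the colors of two adjacent edges.
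\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. An edge coloring is \emph{proper} if edges with a common end get different colors. It is \emph{acyclic} if in addition no cycle is \emph{bichromatic}, that is, colored with only two colors. The least number of colors in an acyclic edge coloring of $G$ is its \emph{acyclic chromatic index} $a'(G)$. We write $\Delta=\Delta(G)$ for the maximum degree.

Fiam\v{c}\'{\i}k \cite{Fiam}, and later Alon, Sudakov and Zaks \cite{ASZ}, conjectured that $\Delta+2$ colors always suffice. A bound linear in $\Delta$ was first obtained by Alon, McDiarmid and Reed \cite{AMR}, and a recent preprint of Kirousis, Livieratos and Singh \cite{KLS} gives $3.142(\Delta-1)+1$.

For $\Delta=4$, Basavaraju and Chandran \cite{BC} proved the conjecture for connected graphs that are not regular. They delete an edge and distinguish cases by the number of colors common to its ends, and then carry out a long sequence of recolorings. Their theorem also follows from the later result that the conjecture holds when the maximum average degree is less than $4$ (see Hou \cite{Hou}, and Wang and Zhang \cite{WZ}). The shortest earlier proof that we know of comes from the structural lemmas of \cite{WZ}. There vertices of degree $2$ and $3$ are treated separately. A vertex of degree $3$ is again handled by deleting one edge, with a case analysis and successive recolorings at both of its ends \cite[Lemma 6]{WZ}. The $4$-regular case, which we do not treat, was settled by Wang, Shu and Wang \cite{WSW} through a much longer case analysis.

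\medskip
\noindent\textbf{Our Result:} We give a new proof of the theorem of \cite{BC}.

\begin{thm}[Basavaraju and Chandran]
\label{thm:main}
If a connected graph $G$ has $n$ vertices, at most $2n-1$ edges and $\Delta(G)\le 4$, then $a'(G)\le 6$.
\end{thm}

As in \cite{BC}, one further color covers the regular graphs.

\begin{cor}
Every graph $G$ with $\Delta(G)\le4$ satisfies $a'(G)\le 7$.
\end{cor}
\begin{proof}
Delete one edge from each $4$-regular component and apply Theorem \ref{thm:main} to the components that remain. Give the deleted edges a seventh color. This color occurs at most once on any cycle, so it lies on no bichromatic cycle.
\end{proof}

We delete a vertex of degree $3$ and compare the sets of colors missing at its three neighbors. If these sets meet pairwise, the coloring extends directly. Otherwise, a failure to extend forces certain disjoint bichromatic paths to end at two of the neighbors, and counting their ends gives a contradiction.

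Maximal bichromatic paths and color exchanges are tools taken from \cite{BC}; Lemma \ref{lem:exchange} below is a special case of the exchange used there. Deleting a vertex, comparing missing colors and then making an exchange is how Wang and Zhang treat a vertex of degree $2$ \cite[Lemma 5]{WZ}. What we add is the argument for three neighbors, in particular the count of path ends that replaces the chains of recolorings. No result from these papers is assumed.

\medskip
\noindent\textbf{Remark:} The proof tries to extend only the given coloring and colorings obtained from it by one exchange at a neighbor of the deleted vertex. Hence one of these always extends. For each vertex there is a bounded number of possibilities, each of which can be tested in time $O(n)$, so the coloring in Theorem \ref{thm:main} can be found in time $O(n^2)$.

\section{Preliminaries}

From now on, a \emph{coloring} is an acyclic edge coloring with colors from $C=\{1,\ldots,6\}$. Given a coloring of a graph $H$, a color is \emph{present} at a vertex $t$ if some edge at $t$ has that color, and \emph{missing} at $t$ otherwise. Let $M(t)$ be the set of colors missing at $t$.

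For distinct colors $\alpha,\beta$, consider the spanning subgraph of $H$ formed by the edges with these two colors. Its components are paths, possibly single vertices. We call these components the \emph{$(\alpha,\beta)$-paths} of $H$. The definition gives:

\begin{fact}
\label{fact:paths}
Distinct $(\alpha,\beta)$-paths are vertex-disjoint. A vertex at which $\alpha$ or $\beta$ is missing is an end of the $(\alpha,\beta)$-path that contains it.
\end{fact}

\noindent\textbf{Safe Pair:} Suppose that $G-x$ is colored, and give the edges at $x$ distinct colors, choosing the color of each edge $xt$ from $M(t)$. The result is proper, and any bichromatic cycle passes through $x$. We call two neighbors $s,t$ of $x$ a \emph{safe pair} if the color of $xs$ or of $xt$ lies in $M(s)\cap M(t)$. Here the sets $M$ refer to $G-x$.

\begin{lem}
\label{lem:extend}
In this situation, if a bichromatic cycle contains edges $xs$ and $xt$, colored $\alpha$ and $\beta$, then $s$ and $t$ lie on the same $(\alpha,\beta)$-path of $G-x$, and they are not a safe pair.
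\end{lem}
\begin{proof}
The rest of the cycle joins $s$ to $t$ in $G-x$ using the colors $\alpha$ and $\beta$. It leaves $s$ with color $\beta$ and enters $t$ with color $\alpha$, so $\beta\notin M(s)$ and $\alpha\notin M(t)$.
\end{proof}

\begin{lem}
\label{lem:exchange}
Let $uz,uz'$ be two edges of a colored graph, and suppose that all other edges at $z$ and $z'$ have colors in $M(u)$. Then exchanging the colors of $uz$ and $uz'$ gives a coloring.
\end{lem}
\begin{proof}
The two exchanged colors are not in $M(u)$, so the result is proper. A new bichromatic cycle would contain one of the two edges, say $uz$. Its other edge at $z$ has a color missing at $u$, whereas both colors of the cycle must be present at $u$.
\end{proof}

\section{Proof of Theorem 1}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Since $G$ has fewer than $2n$ edges, it has a vertex $x$ of degree at most $3$. Each component of $H=G-x$ contains a neighbor of $x$, so it is not $4$-regular and satisfies the hypothesis of the theorem. Hence $H$ has a coloring $c$.

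Attaching pendant edges to $x$ only adds isolated vertices to $H$, so we may now assume that $x$ has exactly three neighbors $u,v,w$. They have degree at most $3$ in $H$, and therefore
\[
|M(u)|,\ |M(v)|,\ |M(w)|\ \ge\ 3 .
\]

\subsection*{Case 1: No two of $M(u),M(v),M(w)$ share more than one color}

The three sizes add up to at least $9$, and the union has at most $6$ colors. By inclusion--exclusion, each two of the sets share exactly one color and no color lies in all three. Give $xu$, $xv$ and $xw$ the colors in $M(u)\cap M(v)$, $M(v)\cap M(w)$ and $M(w)\cap M(u)$, respectively. These colors are distinct and all three pairs are safe. By Lemma \ref{lem:extend}, this is a coloring of $G$.

\subsection*{Case 2: Two of $M(u),M(v),M(w)$ share at least two colors}

Name the neighbors so that $S=M(v)\cap M(w)$ has at least two colors, and put $T=M(u)$. If $S\cap T\neq\emptyset$, give $xu$ a color of $S\cap T$, give $xv$ another color of $S$, and give $xw$ a third color from $M(w)$. Again all three pairs are safe, and we are done.

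So let $S\cap T=\emptyset$, and suppose for a contradiction that $G$ has no coloring.

\begin{clm}
\label{clm:ends}
Take any coloring of $H$ with the same sets $M(u),M(v),M(w)$ as $c$. For all $\alpha\in S$ and $\beta\in T$, the $(\alpha,\beta)$-path starting at $u$ ends at $v$ or at $w$.
\end{clm}
\begin{proof}
Otherwise, by Fact \ref{fact:paths}, this path contains neither $v$ nor $w$. Choose $\alpha'\in S-\{\alpha\}$. Each of $u,v,w$ is an end of its $(\alpha',\beta)$-path, so the one starting at $u$ avoids at least one of $v,w$. By symmetry, say it avoids $w$. Give $xu,xv,xw$ the colors $\beta,\alpha,\alpha'$, respectively. The pair $v,w$ is safe, $u$ and $v$ lie on different $(\alpha,\beta)$-paths, and $u$ and $w$ lie on different $(\alpha',\beta)$-paths. By Lemma \ref{lem:extend} we have colored $G$, a contradiction.
\end{proof}

Let $Z$ be the set of neighbors $z$ of $u$ in $H$ with $c(uz)\in S$. The colors of $S$ are all present at $u$ and missing at $v$ and $w$, so $|Z|=|S|$ and $v,w\notin Z$.

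For $z\in Z$ and $\beta\in T$, Claim \ref{clm:ends} shows that the $(c(uz),\beta)$-path starting at $u$ continues past $z$. Thus every color of $T$ is present at $z$. As $|T|\ge3$ and $z$ has degree at most $4$, all edges at $z$ other than $uz$ have colors in $T$. By Lemma \ref{lem:exchange}, we may therefore exchange the colors of any two edges from $u$ to $Z$. Such an exchange changes neither $M(u),M(v),M(w)$ nor the coloring of $H-u$.

Now fix $\alpha\in S$ and $\beta\in T$. For each $z\in Z$, start from $c$ and give $uz$ the color $\alpha$ by at most one exchange. Apply Claim \ref{clm:ends} and delete $u$ from the resulting path. This leaves an $(\alpha,\beta)$-path $P_z$ of $H-u$, \emph{with respect to the original coloring $c$}, that has one end at $z$ and the other in $\{v,w\}$.

The paths $P_z$ have different ends in $Z$, so they are distinct, and hence disjoint by Fact \ref{fact:paths}. There are $|S|\ge2$ of them, and each ends at $v$ or $w$. It follows that $|S|=2$, and that one path ends at $v$ and the other at $w$. Since $\alpha$ is missing at $v$ and $w$, the last edges of both paths have color $\beta$.

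As $\beta\in T$ was arbitrary, every color of $T$ is present at both $v$ and $w$. So $M(v)$ and $M(w)$, which have at least three colors each, are contained in $C-T$, which has at most three. Hence $M(v)=M(w)$ and $|S|=3$, contradicting $|S|=2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMR}
N. Alon, C. McDiarmid and B. Reed, Acyclic coloring of graphs, \emph{Random Structures and Algorithms} 2 (1991), 277--288.

\bibitem{ASZ}
N. Alon, B. Sudakov and A. Zaks, Acyclic edge colorings of graphs, \emph{J. Graph Theory} 37 (2001), 157--167.

\bibitem{BC}
M. Basavaraju and L. S. Chandran, Acyclic edge coloring of graphs with maximum degree 4, \emph{J. Graph Theory} 61 (2009), 192--209; arXiv:0801.1744.

\bibitem{Fiam}
J. Fiam\v{c}\'{\i}k, The acyclic chromatic class of a graph, \emph{Math. Slovaca} 28 (1978), 139--145.

\bibitem{Hou}
J. Hou, Acyclic edge coloring of sparse graphs, arXiv:1202.6129 (2012).

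\bibitem{KLS}
L. Kirousis, J. Livieratos and A. Singh, An improvement on the bound for the acyclic chromatic index, arXiv:2602.14859 (2026).

\bibitem{WZ}
T. Wang and Y. Zhang, Acyclic edge coloring of graphs, \emph{Discrete Appl. Math.} 167 (2014), 290--303; arXiv:1302.2405. Lemma numbers refer to the arXiv version.

\bibitem{WSW}
W. Wang, Q. Shu and Y. Wang, Every 4-regular graph is acyclically edge-6-colorable, arXiv:1209.2471 (2012).

\end{thebibliography}

\end{document}
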